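# Short proofs for optimal and randomized dual martingales in optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny and Schoenmakers characterized the martingales that are weakly optimal, at all dates, in the dual of a discrete time stopping problem. They also showed that a suitable randomization leaves the Doob martingale as the only optimal one. We give short, self-contained proofs of both theorems. The first follows by comparing the backward recursion for the pathwise maximum with that for the optimally stopped reward. The second follows by freezing the randomizers and evaluating a nonnegative continuous function at one point. This argument does not use the characterization and needs fewer assumptions than the original one.

**JEL Classification** G12 · G13

## 1 Introduction

Pricing a Bermudan derivative with discounted cash-flow $Z_0,\dots,Z_J$ means computing $Y_0^\star=\sup_\tau\mathsf E[Z_\tau]$, where $\tau$ runs over stopping times. Primal Monte Carlo methods, such as that of Longstaff & Schwartz [11], construct an exercise rule and so give a lower bound. Upper bounds come from the representation

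$$
Y_0^\star=\inf_{M\text{ martingale},\ M_0=0}\mathsf E\Big[\max_{0\le j\le J}(Z_j-M_j)\Big] \tag{1.1}
$$

of Rogers [12] and Haugh & Kogan [10], which goes back to Davis & Karatzas [8]. One minimizer is the Doob martingale $M^\star$ of the Snell envelope, and for it the maximum in (1.1) has zero variance.

Andersen & Broadie [3] approximate $M^\star$ by nested simulation, whereas Desai, Farias & Moallemi [9] minimize (1.1) directly over a linear family. Direct minimization has to deal with non-uniqueness. Schoenmakers, Zhang & Huang [13] observed that a minimizer need not have zero variance, and they characterized the martingales that are *surely* optimal at all dates. Remedies include variance penalization [4], randomization of the initial state [5], and strict convexification [1].

The larger class of *weakly* optimal martingales was characterized by Belomestny & Schoenmakers [6, Theorem 2.7]. Their proof cuts the time axis at the successive optimal stopping times. It uses one lemma on the maxima over the resulting random intervals, a second lemma in which the Doob decomposition is summed over these intervals, and two backward inductions for the converse. Their other main result [6, Theorem 3.2] says that a certain randomization makes every optimal martingale except $M^\star$ suboptimal. Its proof uses a further characterization theorem and analyzes the case of equality separately before and after the optimal stopping time. We know of no other proofs of these two theorems.

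In this paper we derive both from the Doob decomposition and optional sampling. For the characterization, we note that the pathwise maximum always selects the larger of "now" and "later", while the optimal rule selects according to its exercise decision. The two agree at all dates exactly when one difference per date has the correct sign. The conditions of [6] turn out to be the conditional expectations of these sign conditions. For the randomization theorem, we integrate over the paths first and over the randomizers last. No analysis of equality is then needed.

Several ingredients are known. The criterion (4.2) below is complementary slackness, see [6, Proposition 2.2] and Brown, Smith & Sun [7]. The recursion for the pathwise maximum was applied to surely optimal martingales in [13]. It is also used by Alfonsi, Kebaier & Lelong [1, 2], and a sign condition appears in [1] as a sufficient condition for one-step optimality. The recursion for the stopped reward is that of [11]. Uniqueness of the dual minimizer for a martingale cash-flow is noted in [6, Remark 2.11]. Whatever we need of these facts is proved below.

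Section 2 states the characterization results and Section 3 the results on randomization. The proofs are collected in Section 4, and Section 5 works through an example.

## 2 Characterization of weakly and surely optimal martingales

Let $(Z_j)_{0\le j\le J}$ be integrable and adapted to a filtration $(\mathcal F_j)_{0\le j\le J}$, and write $\mathsf E_j=\mathsf E[\,\cdot\mid\mathcal F_j]$. Relations between random variables hold almost surely. The Snell envelope $Y^\star$ and the continuation values $C$ are given by

$$
Y_J^\star=Z_J,\qquad C_j=\mathsf E_j[Y_{j+1}^\star],\qquad Y_j^\star=\max(Z_j,C_j),\qquad 0\le j<J.
$$

The Doob decomposition of $Y^\star$ reads

$$
Y_j^\star=Y_0^\star+M_j^\star-A_j^\star,\qquad A_0^\star=0,\qquad A_{j+1}^\star-A_j^\star=Y_j^\star-C_j\ge0, \tag{2.1}
$$

where $M^\star$ is a martingale starting at zero.

On a given path, call $j$ a *stopping date* if $Z_j=Y_j^\star$, and a *continuation date* otherwise. Thus $J$ is always a stopping date. Let $\tau_j$ be the first stopping date that is at least $j$. It is a stopping time. At a continuation date $r$ we have $Y_r^\star=C_r$, so that

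$$
Z_{\tau_j}=Y^\star_{\tau_j},\qquad A^\star_{\tau_j}=A^\star_j. \tag{2.2}
$$

Let $\mathcal M$ be the set of martingales with $M_0=0$. As in [6], $M\in\mathcal M$ is called *weakly optimal at $j$* if

$$
Y_j^\star=\mathsf E_j\Big[\max_{j\le r\le J}(Z_r-M_r+M_j)\Big],
$$

and *surely optimal at $j$* if this holds without the conditional expectation. The two classes are denoted by $\mathcal M^{\circ,j}\supset\mathcal M^{\circ\circ,j}$, and their intersections over all $j$ by $\mathcal M^{\circ}\supset\mathcal M^{\circ\circ}$. Throughout we write

$$
M=M^\star-S,\qquad S\in\mathcal M.
$$

Finally, let $\sigma_i$ be the last stopping date strictly before $i$, with $\sigma_i=-1$ if there is none. This is the time denoted by $\tau^{l_i-1}$ in [6]. The main theorem is the following.

**Theorem 2.1** ([6, Theorem 2.7]). *A martingale $M=M^\star-S\in\mathcal M$ belongs to $\mathcal M^\circ$ if and only if, for all $0\le i\le J$,*

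$$
\max_{\sigma_i<r\le i}\big(Z_r-Y_r^\star+S_r-S_i\big)\le0, \tag{2.3}
$$

$$
Z_{\sigma_i}-C_{\sigma_i}+S_{\sigma_i}-S_i\ge0\quad\text{on }\{\sigma_i\ge0\}. \tag{2.4}
$$

Its proof also gives the description of the surely optimal martingales due to [13], in the form of [6, Corollary 2.8].

**Corollary 2.2.** *One has $M\in\mathcal M^{\circ\circ}$ if and only if $S_{r+1}=S_r$ at every continuation date $r$, and $S_{r+1}-S_r\le Z_r-C_r$ at every stopping date $r<J$.*

For completeness we also treat optimality at the initial date alone. Put

$$
\tau=\tau_0,\qquad G_j=Y_j^\star-Z_j+A_j^\star .
$$

By (2.1) and (2.2),

$$
Z_j-M_j=Y_0^\star+S_j-G_j,\qquad G_j\ge0,\qquad G_\tau=0. \tag{2.5}
$$

**Theorem 2.3** ([6, Theorem 2.9]).

*(i) One has $M\in\mathcal M^{\circ,0}$ if and only if*

$$
Z_r-Y_r^\star+S_r-S_j\le0\quad\text{for }0\le r<j\le\tau, \tag{2.6}
$$

$$
S_j-S_\tau\le G_j\quad\text{for }\tau<j\le J. \tag{2.7}
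$$

*(ii) One has $M\in\mathcal M^{\circ\circ,0}$ if and only if $S_j=0$ for $j\le\tau$ and $S_j\le G_j$ for $j>\tau$.*

## 3 Randomized dual representations

Let $\xi=(\xi_0,\dots,\xi_J)$ be an integrable random vector, defined on an extension of the probability space and independent of $\mathcal F_J$. We assume that

$$
\xi_j\le1\ \text{ for all }j,\qquad \mathbf 1=(1,\dots,1)\ \text{ lies in the support of the law of }\xi. \tag{3.1}
$$

Following [6], we replace $M_j$ by the pseudo martingale $M_j-\xi_jG_j$ and consider

$$
R(M)=\max_{0\le j\le J}\big(Z_j-M_j+\xi_jG_j\big).
$$

**Theorem 3.1.** *Under (3.1) one has $R(M^\star)=Y_0^\star$ almost surely, whereas*

$$
\mathsf E[R(M)]>\mathsf E[Y_0^\star]
$$

*for every $M\in\mathcal M$ that differs from $M^\star$ with positive probability.*

The Doob martingale can also be recognized by the variance of $R$, as in [6, Corollary 3.3].

**Corollary 3.2.** *Assume (3.1) and let $Y_0^\star$ be deterministic. Then $R(M)$ is almost surely constant if and only if $M=M^\star$.*

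#### Discussion

In [6, Theorem 3.2], $Y_0^\star$ is a constant and $M$ belongs to $\mathcal M^{\circ,0}$. The $\xi_j$ are i.i.d. and centered, with a continuous density $p$ on $(-\infty,1]$ such that $p(1)>0$. For every $\varepsilon>0$ one then has

$$
\mathsf P\big(\min_j\xi_j>1-\varepsilon\big)=\Big(\int_{1-\varepsilon}^1p(x)\,dx\Big)^{J+1}>0,
$$

so (3.1) holds. Theorem 3.1 therefore contains that result. It requires neither optimality of $M$, nor a density, centering or mutual independence of the $\xi_j$. Ties $Z_\tau=C_\tau$ also need no separate treatment, because the proof never divides by $G_j$.

The proof explains the choice of the weights $G_j$. At $\xi=\mathbf 1$ the perturbed cash-flow is $Z+G=Y_0^\star+M^\star$, which is a martingale, and its dual problem has $M^\star$ as the only minimizer.

## 4 Proofs

### 4.1 Proof of Theorem 2.1

Put

$$
X_j=Z_j-M_j,\qquad U_j=Y_j^\star-M_j=Y_0^\star+S_j-A_j^\star,\qquad P_j=\max_{j\le r\le J}X_r,\qquad W_j=X_{\tau_j}.
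$$

By (2.2) and optional sampling,

$$
W_j=U_{\tau_j}=U_j+S_{\tau_j}-S_j,\qquad\text{hence}\qquad \mathsf E_j[W_j]=U_j. \tag{4.1}
$$

Weak optimality at $j$ means $\mathsf E_j[P_j]=U_j$. Since $P_j\ge W_j$, we get

$$
M\in\mathcal M^{\circ,j}\iff P_j=W_j. \tag{4.2}
$$

Now $P_J=X_J=W_J$, and for $r<J$,

$$
P_r=\max(X_r,P_{r+1}),\qquad
W_r=\begin{cases}X_r&\text{if $r$ is a stopping date,}\\ W_{r+1}&\text{if $r$ is a continuation date.}\end{cases}
$$

The first recursion determines $P$. So $M\in\mathcal M^\circ$ if and only if $W$ also satisfies it, that is, if and only if for all $r<J$,

$$
X_r-W_{r+1}\ \begin{cases}\ge0&\text{if $r$ is a stopping date,}\\ \le0&\text{if $r$ is a continuation date.}\end{cases} \tag{4.3}
$$

It remains to identify (4.3) with (2.3)–(2.4). For $0\le r<i\le J$, consider the event

$$
B_{r,i}=\{\sigma_i\le r\}=\{\tau_{r+1}\ge i\}\in\mathcal F_i
$$

that no stopping date lies strictly between $r$ and $i$. On this event $W_{r+1}=W_i$ and $A_i^\star-A_r^\star=Y_r^\star-C_r$. Thus (4.1) gives

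$$
\mathsf E_i[X_r-W_{r+1}]=X_r-U_i=Z_r-C_r+S_r-S_i\quad\text{on }B_{r,i}. \tag{4.4}
$$

On $B_{r,i}$, either $r=\sigma_i$ is a stopping date, or $r>\sigma_i$ is a continuation date and $C_r=Y_r^\star$. The term $r=i$ in (2.3) is never positive. Hence (2.3)–(2.4) say precisely that, for all $r<i$, the quantity (4.4) has on $B_{r,i}$ the sign prescribed in (4.3).

This follows from (4.3) by applying $\mathsf E_i$, since the type of the date $r$ is $\mathcal F_i$-measurable. Conversely, it implies (4.3) by taking $i=\tau_{r+1}$ on each path, for then $U_i=W_{r+1}$. ∎

### 4.2 Proof of Corollary 2.2

Sure optimality at all dates means $P=U$, and it implies weak optimality. By (4.2) it is therefore equivalent to $M\in\mathcal M^\circ$ together with $W=U$.

By (4.1), $W=U$ means that $S_{\tau_j}=S_j$ for all $j$. This holds if and only if $S_{r+1}=S_r$ at every continuation date $r$. Indeed, $\tau_r=\tau_{r+1}$ at such a date, and conversely $j,\dots,\tau_j-1$ are all continuation dates.

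When $W=U$, (4.4) with $i=r+1$ gives $X_r-W_{r+1}=Z_r-C_r+S_r-S_{r+1}$. At a continuation date this equals $Z_r-C_r<0$. So (4.3) reduces to the stated inequality at stopping dates. ∎

### 4.3 Proof of Theorem 2.3

(i) By (4.2) and (2.5), $M\in\mathcal M^{\circ,0}$ if and only if $S_r-G_r\le S_\tau$ for all $r$. For $r=\tau$ this is trivial, and for $r>\tau$ it is (2.7). For $r<\tau$ we have $A_r^\star=0$, and it is the case $j=\tau$ of (2.6). That case implies all of (2.6) by conditioning, since $\mathsf E_j[S_\tau]=S_j$ on $\{j\le\tau\}\in\mathcal F_j$.

(ii) By (4.1) and (4.2), sure optimality at $0$ is weak optimality at $0$ together with $S_\tau=0$. As $S_{j\wedge\tau}=\mathsf E_j[S_\tau]$, the latter means that $S_j=0$ for $j\le\tau$. In that case (2.6) holds automatically and (2.7) reads $S_j\le G_j$. ∎

### 4.4 Proof of Theorem 3.1

By (2.5),

$$
R(M)=Y_0^\star+\max_{0\le j\le J}\big(S_j-(1-\xi_j)G_j\big). \tag{4.5}
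$$

If $S=0$, all terms in the maximum are nonpositive and the term $j=\tau$ vanishes. So $R(M^\star)=Y_0^\star$.

Otherwise $\mathsf E|S_J|>0$, because $S_j=\mathsf E_j[S_J]$. Define

$$
\Phi(x)=\mathsf E\Big[\max_{0\le j\le J}\big(S_j-(1-x_j)G_j\big)\Big],\qquad x\in\mathbb R^{J+1}.
$$

This function is continuous, since $|\Phi(x)-\Phi(y)|\le\sum_j|x_j-y_j|\,\mathsf E[G_j]$. Keeping only the term $j=\tau$, respectively the terms $j=0$ and $j=J$, we find

$$
\Phi(x)\ge\mathsf E[S_\tau]=0\ \text{ for all }x,\qquad \Phi(\mathbf 1)\ge\mathsf E[\max(0,S_J)]=\tfrac12\mathsf E|S_J|>0.
$$

Thus $\Phi$ is nonnegative everywhere and positive on a neighborhood of $\mathbf 1$. By (3.1), $\xi$ falls in that neighborhood with positive probability. Independence and Fubini's theorem now give

$$
\mathsf E[R(M)]-\mathsf E[Y_0^\star]=\mathsf E[\Phi(\xi)]>0. \qquad ∎
$$

### 4.5 Proof of Corollary 3.2

Here we follow the argument of [6]. By Theorem 3.1, $R(M^\star)$ is constant. Suppose that $M\ne M^\star$ and $R(M)=Y_0^\star+c$ for a constant $c$. Then $c>0$ by Theorem 3.1, and $\max_jS_j\ge c$ by (4.5). The stopping time $\rho=\min\{j:S_j\ge c\}$ is therefore at most $J$. Optional sampling gives $0=\mathsf E[S_\rho]\ge c$, a contradiction. ∎

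## 5 A stylized example

We illustrate both proofs with the test case of [13] and [6, Section 5.1]. Let $J=2$, $Z_0=0$ and $Z_2=1$, let $Z_1$ be uniform on $[0,2]$, and use the filtration generated by $Z$. Then $Y_0^\star=C_0=5/4$, and

$$
M_1^\star=M_2^\star=\max(Z_1,1)-\tfrac54
$$

has essential range $[-1/4,3/4]$. Take $M=\alpha M^\star$, so that $S=(1-\alpha)M^\star$.

Since $S_2=S_1$, we have $X_1-W_2=Z_1-C_1$, which always has the sign required in (4.3). The date $0$ is a continuation date, and there (4.3) reads

$$
-\tfrac54-(1-\alpha)M_1^\star\le0.
$$

Hence $\alpha M^\star\in\mathcal M^\circ$ exactly for $\alpha\in[-4,8/3]$, which is the interval reported in [6].

For the randomized problem we have

$$
\Phi(\mathbf 1)=\tfrac12|1-\alpha|\,\mathsf E|M_1^\star|=\tfrac9{64}\,|1-\alpha|.
$$

So any randomization satisfying (3.1) reduces this interval of minimizers to the single point $\alpha=1$.
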